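\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\M{\mathbb{M}}
\def\A{\mathbb{A}}
\def\Sp{\mathbb{S}}
\def\Hy{\mathbb{H}}
\def\B{\mathbf{B}}
\def\cJ{\mathcal{J}}
\def\cG{\mathcal{G}}
\def\cC{\mathcal{C}}
\def\ep{\varepsilon}
\def\ok{\overline{k}}
\def\uk{\underline{k}}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Free boundary CMC annuli]{Embedded free boundary annuli of any non-zero constant mean curvature in space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

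\begin{abstract}
We show that, for every $H>0$, there are embedded, non-rotational free boundary annuli of constant mean curvature $H$ in geodesic balls of $\Sp^3$ and of $\Hy^3$. This was known for $H\geq 1/\sqrt3$ in $\Sp^3$ and for $H>1$ in $\Hy^3$. For convex balls of $\Sp^3$ the new range is optimal. We can also prescribe the ball. Every geodesic ball of $\R^3$, $\Sp^3$ or $\Hy^3$ contains, for every $H\geq0$, infinitely many immersed free boundary $H$-annuli with finite symmetry group, and every strictly convex ball contains embedded ones for all $H>0$ outside an explicit compact interval.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

\subsection{Historical background}
A compact surface of constant mean curvature (CMC) has \emph{free boundary} in a geodesic ball $\B$ of $\R^3$, $\Sp^3$ or $\Hy^3$ if it lies in $\B$ and meets $\partial\B$ at a right angle along its boundary. Disks with this property are totally umbilic, by theorems of Nitsche \cite{Ni} and Ros--Souam \cite{RS}. Annuli need not be rotational. The first such examples in $\R^3$, immersed and of large mean curvature, are due to Wente \cite{W2}. Immersed minimal ones were found by Fern\'andez--Hauswirth--Mira \cite{FHM} and by Kapouleas--McGrath \cite{KM}, and embedded non-minimal ones by Cerezo--Fern\'andez--Mira \cite{CFM1}.

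The work closest to this paper is \cite{CFM2}. There, Cerezo, Fern\'andez and Mira obtain non-rotational free boundary $H$-annuli for all $H\geq0$ in $\Sp^3$ and all $H>1$ in $\Hy^3$. They find embedded ones when
\begin{equation}\label{old}
H\geq 1/\sqrt3\ \text{ in }\Sp^3,\qquad H>1\ \text{ in }\Hy^3 .
\end{equation}
Cerezo \cite{Ce} later added immersed minimal annuli in $\Hy^3$. In both papers the annuli are small perturbations of coverings of rotational surfaces, and the radius of the ball is not prescribed. Whether every ball of $\Hy^3$ contains a non-rotational free boundary minimal annulus is left open in \cite{Ce}.

On the side of uniqueness, Chodosh--Gianocca \cite{CG} and Parise--Zhu \cite{PZ} have recently shown that the critical catenoid is the only embedded free boundary minimal annulus in a Euclidean ball. Parise and Zhu also prove that embedded free boundary minimal annuli in balls of $\Sp^3$ of radius at most $\pi/2$ are rotational.

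\subsection{Main results}
We will replace \eqref{old} by $H>0$, and we will work in a given ball. To a mean curvature $H\geq0$ and a ball $\B$ of radius $R$ (with $R<\pi$ in $\Sp^3$) we associate
\[
(h,k)=\begin{cases}(HR,\ 1)&\text{in }\R^3,\\ (H\sin R,\ \cos R)&\text{in }\Sp^3,\\ (H\sinh R,\ \cosh R)&\text{in }\Hy^3.\end{cases}
\]
The ball is strictly convex if and only if $k>0$. We put $\ok=\max\{1,k\}$ and
\[
\Theta_0=\frac{\arccot h}{\pi}\in\Big(0,\frac12\Big],\qquad
\Theta_*=\frac{1}{\sqrt{3+\pi\ok h+4h^2}} .
\]

\begin{theorem}\label{main1}
Let $\B$ be any geodesic ball of $\R^3$, $\Sp^3$ or $\Hy^3$, and let $H\geq0$. There is a non-empty interval $\cJ=(\Theta_0,\Theta_1]\subset(0,1)$ such that each irreducible fraction $q=m/n\in\cJ$ yields a compact immersed annulus $\A_q$ with the following properties.
\begin{enumerate}
\item $\A_q$ has constant mean curvature $H$ and free boundary in $\B$. Its interior does not meet $\partial\B$.
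\item $\A_q$ is foliated by spherical curvature lines, two of which form $\partial\A_q$.
\item The symmetry group of $\A_q$ is the prismatic group $D_n\times\Z_2$, of order $4n$. Unless $\B$ is a hemisphere, $\A_q$ is not contained in a rotational surface.
\item If $m=1$, then $\A_q$ is embedded.
\end{enumerate}
The length of $\cJ$ can be taken bounded away from zero for $(h,k)$ in any compact subset of $[0,\infty)\times(-1,\infty)$. If $\B$ is strictly convex, one can also take $\Theta_1\geq\Theta_*$.
\end{theorem}

By an \emph{$n$-annulus} we mean an embedded free boundary $H$-annulus in $\B$ that satisfies (2) and (3). So, a strictly convex ball contains an $n$-annulus as soon as
\begin{equation}\label{range}
h>\cot(\pi/n)\qquad\text{and}\qquad 3+\pi\ok h+4h^2\leq n^2 .
\end{equation}

\begin{theorem}\label{main2}
Let $H>0$.
\begin{enumerate}
\item Every sufficiently small ball of $\R^3$, $\Sp^3$ or $\Hy^3$ contains a $2$-annulus. It is enough that $k>0$ and $\pi\ok h+4h^2\leq1$.
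\item Let $n\geq2$. In $\Hy^3$, $n$-annuli exist for all radii in some open interval. The same holds in $\Sp^3$, with radii less than $\pi/2$, if $H>\cot(\pi/n)$.
\item A strictly convex ball contains $n$-annuli for at least $(\pi-2)h-2\ok-1$ values of $n$. In $\R^3$ and $\Sp^3$, it contains at least one whenever
\[
h\in(0,\,0.24]\cup(1/\sqrt3,\,0.89]\cup(1,\infty).
\]
\end{enumerate}
\end{theorem}

For comparison, the $n$-annuli of \cite{CFM2} require $H>1$ in $\Hy^3$ and $H\geq (n^2-2)/(2\sqrt{n^2-1})$ in $\Sp^3$. For $H=0$, Theorem \ref{main1} gives a minimal annulus in each strictly convex ball for each rational $q\in(1/2,1/\sqrt3\,]$. This answers the question in \cite{Ce}.

\begin{remark}[Sharpness]\label{sharp}
By Theorem \ref{main2} and \cite{PZ}, some strictly convex ball of $\Sp^3$ contains an embedded non-rotational free boundary $H$-annulus \emph{if and only if} $H\neq0$.

One cannot have $n$-annuli for all pairs $(H,\B)$ with $H>0$. Indeed, an embedded free boundary annulus in a hemisphere reflects to an embedded CMC torus. Andrews and Li \cite{AL} proved that for $H=1/\sqrt3$ any such torus is a product of circles, and then the annulus is invariant under a circle of rotations.
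\end{remark}

\subsection{Organization of the paper and outline of the proof}
Section \ref{sec:prelim} fixes a model that covers the three space forms. In Section \ref{sec:strips} we construct free boundary CMC strips that are invariant under a rotation of angle $2\pi\Theta$. As in \cite{FHM,CFM1,CFM2}, we use Wente's differential system \cite{W1} for surfaces with spherical curvature lines. The linear equation \eqref{lin} is the one satisfied by the center map of \cite{CFM2}. We integrate these equations starting from the given sphere $\partial\B$, and we express the position of the surface in terms of the solutions.

In Section \ref{sec:neck} we solve the closing conditions near a singular limit, a necklace of umbilic caps, where $\Theta=\Theta_0$. For $H=0$ in $\R^3$, this is the type of configuration used in the gluing construction of \cite{KM}. In a hemisphere, it is half of the chain of spheres to which Delaunay surfaces degenerate, which accounts for the bound $\cot(\pi/n)$ in \cite{AL}.

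In Section \ref{sec:convex} we prove a priori estimates in strictly convex balls. The Leray--Schauder continuation argument \cite{LS} then joins the necklace to a rotational surface, where $\Theta>\Theta_*$. The theorems are deduced in Section \ref{sec:proofs}.

\subsection{Open problems}
We do not decide whether embedded non-rotational examples with $H=0$ exist in $\Hy^3$, where they are not expected \cite{Ce,PZ}, or in balls of $\Sp^3$ larger than a hemisphere. We also do not determine the exact set of pairs $(H,R)$ that admit $n$-annuli. The second inequality in \eqref{range} is only a sufficient condition.

\section{Preliminaries}\label{sec:prelim}

Rescale the metric so that $\partial\B$ is a unit sphere. The mean curvature becomes $h$, and the ambient curvature becomes $c=1-k^2$. We use the model
\[
\M^3=\{(x,U)\in\R^3\times\R:\ |x|^2+2kU+cU^2=1\},\qquad \langle\,,\rangle=|dx|^2+c\,dU^2 .
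\]
The function $V=k+cU$ satisfies $V^2+c|x|^2=1$, and for $c<0$ we keep only the sheet $V>0$. If $c\neq0$ this is the usual hyperquadric. If $c=0$ it is $\R^3$, with $U=(1-|x|^2)/2$. In all cases $\B=\{U\geq0\}$, and $U\leq1/(1+k)$ on $\M^3$. Writing $z=x_3$, we have
\begin{equation}\label{amb}
\begin{gathered}
\Hess z=-cz\,\langle\,,\rangle,\qquad \Hess U=-V\langle\,,\rangle,\\
|\nabla z|^2=1-cz^2,\qquad \langle\nabla z,\nabla U\rangle=-Vz,\qquad |\nabla U|^2=|x|^2 .
\end{gathered}
\end{equation}
Let $\theta$ and $\ell$ be the longitude and latitude of $x/|x|$. We will use the vector fields
\[
J=\partial_\theta,\qquad T=V\nabla z-cz\nabla U .
\]
By \eqref{amb}, $J=\pm\nabla z\times\nabla U$ with a fixed sign, and $|T|^2=1-c(x_1^2+x_2^2)$. Where $V\ne0$ we have $T=V^2\nabla(z/V)$.

Let $\ep>0$, and let $X=e^{\omega}$ solve the Gauss equation
\begin{equation}\label{gauss}
\Delta\omega+(h^2+c)X^2-\ep^2X^{-2}=0
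\end{equation}
on a strip of the $(u,v)$-plane. Then there is an immersion $\psi$ into $\M^3$ with constant mean curvature $h$ and fundamental forms
\[
I=X^2(du^2+dv^2),\qquad II=X^2(\kappa_1du^2+\kappa_2dv^2),\qquad \kappa_{1}=h+\frac{\ep}{X^2},\quad \kappa_{2}=h-\frac{\ep}{X^2}.
\]
It is determined by its position and its frame $e_1=\psi_u/X$, $e_2=\psi_v/X$, $e_3=N$ at one point, where $N$ is the unit normal.

Let $f$ be $z$ or $U$, and let $\hat f$ be $cz$ or $V$, respectively. Put $f_i=\langle\nabla f,e_i\rangle$. The Gauss--Weingarten formulas and \eqref{amb} give the linear system
\begin{equation}\label{usys}
\begin{gathered}
f_u=Xf_1,\qquad \hat f_u=cXf_1,\qquad (f_2)_u=\omega_vf_1,\qquad (f_3)_u=-\kappa_1Xf_1,\\
(f_1)_u=-\omega_vf_2+\kappa_1Xf_3-X\hat f,
\end{gathered}
\end{equation}
and also
\begin{equation}\label{vsys}
(f_2)_v=-\omega_uf_1+\kappa_2Xf_3-X\hat f .
\end{equation}
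Finally, we write
\[
\varphi=-U_3,\qquad D=-U_1,\qquad j=\langle J,e_2\rangle,\qquad T_i=\langle T,e_i\rangle .
\]
Thus $\varphi$ is the support function of $\psi$ with respect to the center of $\B$.

\section{CMC strips with spherical curvature lines}\label{sec:strips}

\subsection{A boundary value problem for Wente's system}
Given $p=(\ep,a,b,\tau)\in\R^3\times(0,\infty)$, let $\eta(u),\beta(u)$ solve
\begin{equation}\label{wente}
\begin{aligned}
\eta''+W\eta&=-2\ep c\beta, & \eta(\tau)&=k, & \eta'(\tau)&=-a,\\
\beta''+W\beta&=-2\ep(\eta-2h\beta),\qquad & \beta(\tau)&=0, & \beta'(\tau)&=-b,
\end{aligned}
\end{equation}
where
\[
\alpha=\eta-h\beta,\qquad W=1-a^2-b^2+8\ep\alpha\beta .
\]
Let $M$ and $K$ be the solutions of
\begin{equation}\label{lin}
L''+WL=0
\end{equation}
with $M(\tau)=0$, $M'(\tau)=-1$ and $K(\tau)=1$, $K'(\tau)=-ka$. Their Wronskian is $MK'-M'K=1$. On the open set $\Omega$ of those $p$ for which these functions exist on $[0,\tau]$, we define the analytic map
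\[
F(p)=\big(M'(0),\,\beta(0),\,\eta(0)\big).
\]

For $X>0$, set $w=\alpha X-\ep\beta/X$ and
\[
P(u,X)=1-a^2-b^2-2\ep h+6\ep\alpha\beta-(h^2+c+\alpha^2)X^2-2\alpha'X+\frac{2\ep\beta'}{X}-\frac{\ep^2(1+\beta^2)}{X^2}.
\]
The equations in \eqref{wente} can be written as
\[
\alpha''=(2\ep h-W)\alpha-2\ep(h^2+c)\beta,\qquad \beta''=(2\ep h-W)\beta-2\ep\alpha .
\]
Comparing powers of $X$, we obtain from them
\begin{equation}\label{transport}
P_u+(\alpha X^2+\ep\beta)P_X=2wP .
\end{equation}
At $u=\tau$ we have
\begin{equation}\label{Ptau}
P(\tau,X)=1-(X-a)^2-g(X)^2,\qquad g(X)=hX+\frac{\ep}{X}+b .
\end{equation}
Suppose that $\ep>0$ and $b>-\sqrt\ep$. Then $P(\tau,\cdot)$ tends to $-\infty$ at $0$ and at $\infty$, and it is strictly concave. Indeed,
\begin{equation}\label{concave}
-\tfrac12P_{XX}(\tau,X)=1+g'^2+2\ep g/X^3,
\end{equation}
and the last term is positive if $b\geq0$, and at least $-27b^4/(128\ep^2)>-1$ if $b<0$.

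\begin{definition}
A point $p\in\Omega$ is \emph{admissible} if $F(p)=0$, $\ep>0$, $b>-\sqrt\ep$, $M>0$ on $[0,\tau)$, and $\max P(\tau,\cdot)\geq0$. We then write $\{P(\tau,\cdot)\geq0\}=[X_-,X_+]$, and we call $p$ \emph{degenerate} if $X_-=X_+$.
\end{definition}

\subsection{Construction of the strips}
Let $p$ be admissible. Define $X(\tau,v)=e^{\omega(\tau,v)}$ by
\begin{equation}\label{vode}
\omega_{vv}=\tfrac12XP_X,\qquad X(\tau,0)=X_-,\qquad \omega_v(\tau,0)=0 ,
\end{equation}
so that $\omega_v^2=P$ along $u=\tau$. If $p$ is degenerate, $X(\tau,\cdot)$ is constant. Otherwise it increases strictly from $X_-$ to $X_+$ on an interval $[0,\sigma]$, and it is even about $0$ and about $\sigma$. We extend $X$ to $u<\tau$ by the Riccati equation
\begin{equation}\label{ric}
X_u=\alpha X^2+\ep\beta .
\end{equation}
This preserves the monotonicity and the symmetries in $v$.

\begin{proposition}\label{strip}
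The function $X$ is a positive solution of \eqref{gauss} on $[-\tau,\tau]\times\R$, even in $u$. The associated immersion $\psi$ can be placed so that it meets $\partial\B$ orthogonally along $u=\pm\tau$, and so that $u\mapsto-u$ corresponds to the reflection in $\{z=0\}$. On $[0,\tau]\times\R$ we have $\omega_v^2=P(u,X)$ and
\begin{equation}\label{pos}
U=MX+2\ep\int_u^\tau\beta M,\qquad z=KX-a+2\ep\int_u^\tau\beta K .
\end{equation}
For $(f,L)=(U,M)$ and for $(f,L)=(z,K)$,
\begin{equation}\label{frame}
f_1=L'+wL,\quad f_2=\omega_vL,\quad f_3=(\beta'-\kappa_1X)L-\beta L',\quad \hat f=(cX+\eta')L-\eta L' .
\end{equation}
Moreover, $K(0)=0$, $M(0)=K'(0)=1$, and
\begin{equation}\label{ab}
a=2\ep\int_0^\tau\beta K,\qquad b=2\ep\int_0^\tau(\eta-2h\beta)K .
\end{equation}
\end{proposition}

\begin{proof}
We work first on a strip $(u_0,\tau]\times\R$, with $u_0\geq 0$, on which $0<X<\infty$. By \eqref{ric}, $\omega_{uv}=w\omega_v$. Together with \eqref{transport}, this propagates $\omega_v^2=P$ from $u=\tau$. It follows that $\omega_{vv}=\frac12XP_X$. In the non-degenerate case this is seen by differentiating in $v$. In the degenerate case, the $X$-derivative of \eqref{transport} propagates $P_X=0$. Also by \eqref{ric},
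\[
\omega_{uu}=\alpha'X+\ep\beta'/X+\alpha^2X^2-\ep^2\beta^2/X^2 .
\]
Adding both expressions gives \eqref{gauss}.

Next we place the boundary curve. Consider the Frenet system on the unit sphere $\partial\B$,
\begin{equation}\label{frenet}
x_v=Xe_2,\qquad (e_2)_v=X(\kappa_2N-x),\qquad N_v=-\kappa_2Xe_2 .
\end{equation}
Since $g'=\kappa_2$, the triple $(X-a,\omega_v,-g)$ is a scalar solution of \eqref{frenet}, and it has norm one by \eqref{Ptau}. Hence there is an orthonormal solution $(x,e_2,N)$, with $x\times e_2=-N$, whose third components are this triple. Complete it with the outer normal $e_1=-\nabla U$ of $\partial\B$. As $\omega_u=kX$ at $u=\tau$, and $\partial\B$ has principal curvatures $k$, the resulting frame solves the Gauss--Weingarten equations along $u=\tau$. Let $\psi$ be the immersion with this frame.

Along $u=\tau$, the values of $(f,\hat f,f_1,f_2,f_3)$ for $f=U$ and $f=z$ are
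\[
(0,k,-1,0,0)\qquad\text{and}\qquad\big(X-a,\ c(X-a),\ k(X-a),\ \omega_v,\ -g\big).
\]
They agree with \eqref{pos} and \eqref{frame}. The right-hand sides of \eqref{pos} and \eqref{frame} also solve \eqref{usys}. This follows by substitution from \eqref{ric}, from $\omega_{uv}=w\omega_v$, and from the identities
\begin{equation}\label{wr}
(L\eta'-L'\eta)'=-2\ep c\beta L,\qquad (L\beta'-L'\beta)'=-2\ep(\eta-2h\beta)L,
\end{equation}
\begin{gather*}
w=\eta X-\beta\kappa_1X,\qquad \kappa_1Xw=(\kappa_1X)_u+2\ep(\eta-2h\beta),\\
\partial_u\big(w(u,X)\big)-W=-P+\kappa_1X(\beta'-\kappa_1X)-X(cX+\eta').
\end{gather*}
By uniqueness for \eqref{usys}, formulas \eqref{pos} and \eqref{frame} hold.

As $u\to u_0$, the inequality $P(u,X)\geq0$ keeps $X$ away from zero. Since $U\leq1/(1+k)$ and $M(u_0)>0$, \eqref{pos} keeps $X$ bounded. Therefore everything extends to $[0,\tau]\times\R$.

At $u=0$ we have $\eta=\beta=w=0$ and $U_1=M'(0)=0$. Let $\lambda=K(0)/M(0)$. By \eqref{frame}, along $u=0$ the gradient of $z-\lambda U$ is parallel to $e_1$, hence orthogonal to $\nabla U$, and $cz-\lambda V=0$. That is,
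\[
Vz+\lambda|x|^2=0,\qquad cz-\lambda V=0 .
\]
As $V^2+c|x|^2=1$, we get $z=\lambda=0$. So $K(0)=0$, and $\nabla z=K'(0)e_1$ is a unit vector. The Wronskian then gives $M(0)=K'(0)=1$, and \eqref{ab} follows from \eqref{pos} and \eqref{wr}.

Finally, $\eta$ and $\beta$ extend as odd solutions of \eqref{wente}, so $X$ extends as an even analytic function of $u$. The extended immersion is symmetric in the totally geodesic surface orthogonal to $e_1(0,0)$, which is $\{z=0\}$.
\end{proof}

We record some consequences of \eqref{frame} and \eqref{wr}. First,
\begin{equation}\label{phi}
\varphi=\kappa_1XM-2\ep\int_u^\tau(\eta-2h\beta)M .
\end{equation}
Next, $J=\pm\nabla z\times\nabla U$, and $j=(x\times e_2)_3=g$ at $u=\tau$. Hence
\begin{equation}\label{jform}
j=z_3U_1-z_1U_3=(h-\alpha\beta)X+\frac{\ep(1+\beta^2)}{X}-\beta' .
\end{equation}
Lastly,
\begin{equation}\label{rows}
z_1U_2-z_2U_1=\omega_v,\qquad M\,(z_1,z_3,cz)-K\,(U_1,U_3,V)=(1,-\beta,-\eta).
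\end{equation}
By \eqref{pos} and \eqref{rows}, the curvature line $u=u_0$ lies in a regular level set of $M(u_0)z-K(u_0)U$. This level set is totally umbilic by \eqref{amb}. So, these curvature lines are spherical.

\subsection{The period map}
Let $p$ be admissible and non-degenerate. The vectors $e_2(\tau,0)$ and $e_2(\tau,\sigma)$ are horizontal. Let $\pi\Theta$ be the oriented angle from the first one to the second one; this defines the \emph{period} $\Theta$ modulo $2$. Since $X$ is even about $v=0$ and $v=\sigma$, the strip is symmetric in the two planes through the $z$-axis orthogonal to these vectors. Hence $v\mapsto v+2\sigma$ corresponds to the rotation of angle $2\pi\Theta$ about that axis.

In terms of the arclength $s$ of the boundary curve, $\theta_s=g/(1-z^2)$ and $z_s^2=P$. If $g>0$ on $[X_-,X_+]$, we always take for $\Theta$ the representative
\begin{equation}\label{period}
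\Theta=\frac{\theta(\tau,\sigma)-\theta(\tau,0)}{\pi}=\frac1\pi\int_{X_-}^{X_+}\frac{g\,dX}{(1-(X-a)^2)\sqrt{P(\tau,X)}} .
\end{equation}
Write $P(\tau,X)=(X-X_-)(X_+-X)S(X)$, where $S>0$ by concavity, and substitute $X=X_-+(X_+-X_-)\sin^2t$. This shows that \eqref{period} extends continuously to the degenerate points with $g>0$. At such a point $z^2+g^2=1$ and $z=-gg'$ on the boundary, so \eqref{concave} gives
\begin{equation}\label{perdeg}
\Theta^{-2}=1+2\ep g^3/X^3,\qquad X=X_\pm .
\end{equation}

A symmetry of an immersed annulus $\psi$ is an ambient isometry $\Psi$ such that $\Psi\circ\psi=\psi\circ\phi$ for some diffeomorphism $\phi$ of the annulus.

\begin{proposition}\label{annulus}
Let $p$ be admissible and non-degenerate, with $U>0$ for $0\leq u<\tau$. Assume that $\Theta=m/n\in(0,1)$ is irreducible. Then $\psi$ induces an immersion of $[-\tau,\tau]\times(\R/2n\sigma\Z)$ with properties (1), (2) and (3) of Theorem \ref{main1}.
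\end{proposition}

\begin{proof}
Only (3) remains to be checked. The reflections found above generate a group $D_n\times\Z_2$. Conversely, if $\Psi\circ\psi=\psi\circ\phi$, then $\phi$ preserves $I$ and $\kappa_1-\kappa_2=2\ep/X^2$. So it preserves $X$ and $du^2+dv^2$. It is therefore one of the $4n$ maps $(u,v)\mapsto(\pm u,\pm v+2i\sigma)$, $i\in\Z/n\Z$, and it determines $\Psi$.

For the same reason, an ambient Killing field tangent to $\psi$ preserves $X$, $du^2+dv^2$ and the curvature lines. It is thus a constant field in the coordinates $(u,v)$ that annihilates $\omega$. As $\omega_u=0$ and $\omega_v\not\equiv0$ along $u=0$, a non-zero field of this kind forces $\omega_u\equiv0$, and so $k=0$.
\end{proof}

\begin{lemma}\label{embed}
Let $p$ be admissible, with $\varphi>0$ for $0\leq u<\tau$ and $j>0$ for $0\leq u\leq\tau$. Then $z>0$ for $0<u\leq\tau$. If moreover $p$ is non-degenerate and $\Theta=1/n$, then $\psi$ embeds $[-\tau,\tau]\times(\R/2n\sigma\Z)$.
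\end{lemma}

\begin{proof}
Since $j>0$, the strip misses the axis, and $\theta_v$ is positive and periodic in $v$. So $(u,\theta)$ are global coordinates on $[0,\tau]\times\R$. Where $\varphi\neq0$, the radial projection $x/|x|$ is a local diffeomorphism; in these coordinates this means $\partial_u\ell\neq0$. At $u=0$ we have $\ell=0$ and $\partial_u\ell>0$. Hence $\ell$ increases strictly with $u$ for fixed $\theta$.

If $\Theta=1/n$, then $\theta(u,v+2n\sigma)=\theta(u,v)+2\pi$ for $u=\tau$, and by continuity for all $u$. So the radial projection is injective on the half annulus $u\geq0$. The other half is its mirror image in $\{z=0\}$.
\end{proof}

\section{Strips near a necklace of caps}\label{sec:neck}

Let $p_0=(0,0,0,\pi/2)$. For $\ep=0$ and $\gamma=\sqrt{1-a^2-b^2}$ we have
\begin{equation}\label{linear}
M=\gamma^{-1}\sin\gamma(\tau-u),\qquad \beta=bM,\qquad \eta=k\cos\gamma(\tau-u)+aM .
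\end{equation}
Hence $F(p_0)=0$. The differential of $F$ at $p_0$ with respect to $(a,b,\tau)$ is $(d\tau,\,db,\,da-k\,d\tau)$, which is invertible. So, the zeros of $F$ near $p_0$ form an analytic curve $p(\ep)$, which also depends analytically on $(h,k)$.

In this section $(h,k)$ ranges over a compact subset of $[0,\infty)\times(-1,\infty)$, and all estimates are uniform on it.

\begin{proposition}\label{local}
There is $\ep_0>0$ such that the following holds for $0<\ep\leq\ep_0$.
\begin{enumerate}
\item $p(\ep)$ is admissible and non-degenerate, and $U>0$, $\varphi>0$ for $0\leq u<\tau$.
\item The period has a continuous representative $\Theta(\ep)\in(0,1)$, which agrees with \eqref{period} when $g>0$ on $[X_-,X_+]$. It satisfies
\[
\lim_{\ep\to0}\Theta(\ep)=\Theta_0,\qquad \pi\Theta(\ep)\geq\pi\Theta_0+\tfrac12\,\ep\log(1/\ep).
\]
\item If $\Theta(\ep)\leq1/2$, then $j>0$ for $0\leq u\leq\tau$.
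\end{enumerate}
Moreover, for fixed $h$ and $k>0$, we have $\beta\geq0$ on $[0,\tau]$ when $\ep>0$ is small enough.
\end{proposition}

\begin{proof}
We have $a,b,\tau-\pi/2=O(\ep)$. Up to errors $O(\ep)$ in $C^1[0,\tau]$,
\[
M=\cos u,\qquad K=\sin u,\qquad \eta=k\sin u,\qquad \beta/\ep=k\,u\cos u .
\]
For the last formula, note that $ku\cos u$ is the solution of $y''+y=-2k\sin u$ that vanishes at $0$ and $\pi/2$. As $\beta(0)=\beta(\tau)=0$, this proves the final assertion. It also gives $b=\pi k\ep/2+O(\ep^2)$.

\emph{Proof of (1).} The function $M$ is comparable to $\tau-u$, and $P(\tau,2\ep)=3/4+O(\ep)$. So $p(\ep)$ is admissible and non-degenerate, with $X_-<2\ep$. Now \eqref{ab} gives $a=O(\ep^2)$, and $P(u,X)\geq0$ gives $\ep/X=O(1)$ on the whole strip. By \eqref{pos}, $U=MX(1+O(\ep))$. Thus, for $u<\tau$, we have $U>0$ and $1/(MX)\geq1+k-O(\ep)$. Since $\eta-2h\beta=-kM'+O(\ep)$, formula \eqref{phi} yields
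\[
\varphi\geq\frac{\ep M^2}{MX}-\ep\big(k+O(\ep)\big)M^2\geq\ep M^2\big(1-O(\ep)\big)>0 .
\]

\emph{Proof of (2).} Let $\mu=\sqrt{1+h^2}$. We follow the boundary curve from $v=0$ to $v=\sigma$, and split it at the height $z_*=1/(2\mu)$. Its initial height $z_-=X_--a$ is positive and $O(\ep)$. For $z_-\leq z\leq z_*$ we have
\[
g-hz=\frac{\ep}{z+a}+\frac{\pi k\ep}{2}+O(\ep^2)>0,
\]
because $z_*\leq1/2$ and $k>-1$. The longitude gained along this first arc is
\[
\theta_*=\int_{z_-}^{z_*}G(z,g)\,dz,\qquad G(z,g)=\frac{g}{(1-z^2)\sqrt{1-z^2-g^2}} .
\]
Put $I_0=\int_0^{z_*}G(z,hz)\,dz$. As $\partial_gG=(1-z^2-g^2)^{-3/2}\geq1$, we have $G(z,g)\geq G(z,hz)+g-hz$. Therefore
\begin{equation}\label{log}
\theta_*\geq I_0+\ep\log(1/\ep)-O(\ep).
\end{equation}
The function $1-z^2-g^2$ is concave in $z$, vanishes at $z_-$, and tends to $3/4$ at $z_*$. So $G(z,g)=O((z-z_-)^{-1/2})$ on $(z_-,z_*]$. Since $g\to hz$ locally uniformly in $z>0$, it follows that $\theta_*\to I_0$.

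We compare the second arc with a circle of geodesic curvature $h$ centered at a point of the equator. Such a circle has radius $\arccot h=\pi\Theta_0$. Starting from the equator, it satisfies $z=\mu^{-1}\sin\mu s$ and $g=hz$. It gains the longitude $I_0\leq\pi/2$ before it reaches the height $z_*$. At its highest point, its tangent is the direction of $J$ at its center.

Choose the circle that passes through the end point of the first arc. There, the frames of both curves differ by $O(\ep)$. On the second arc $\kappa_2=h+O(\ep)$, and this arc ends at the first zero of $z_s$, which is a simple zero for the circle. By smooth dependence in \eqref{frenet}, both frames stay $O(\ep)$-close up to the highest points. Hence a representative of the period satisfies
\[
\pi\Theta(\ep)=\theta_*-I_0+\pi\Theta_0+O(\ep).
\]
With \eqref{log}, this gives the limit and the inequality in (2).

Assume now that $g>0$, and let $\nu=e_2(\tau,\sigma)$. The comparison with the circle gives $\langle e_2,\nu\rangle\geq\frac12-O(\ep)$ on the second arc. So $\langle x,\nu\rangle$ increases to $0$ along it, and the longitude varies there by at most $\pi$. Thus the number \eqref{period} lies in $(0,2)$, and it must equal $\Theta(\ep)$.

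\emph{Proof of (3).} If $\Theta(\ep)\leq1/2$, then (2) gives $h\geq\arctan h=\pi/2-\pi\Theta_0\geq\frac12\ep\log(1/\ep)$. As $\beta,\beta'=O(\ep)$, we get from \eqref{jform}
\[
j\geq\frac{hX}{2}+\frac{\ep}{X}-O(\ep)\geq\ep\sqrt{\log(1/\ep)}-O(\ep)>0 .\qedhere
\]
\end{proof}

\section{Star-shaped strips in convex balls}\label{sec:convex}

Throughout this section we fix $h\geq0$ and $k>0$, and we put $\uk=\min\{1,k\}$. On $\B$ we have
\[
0\leq U\leq1,\qquad |x|\leq1,\qquad \uk\leq V\leq\ok,\qquad |\nabla z|\leq\ok,\qquad |T|\leq\ok .
\]

\begin{definition}
Let $\cG$ be the set of admissible points for which $\beta\geq0$ on $[0,\tau]$ and $\varphi\geq0$ on $[0,\tau]\times\R$.
\end{definition}

By Proposition \ref{local}, $p(\ep)\in\cG$ for small $\ep>0$.

\subsection{Study of the signs}

\begin{lemma}\label{signs}
Let $p\in\cG$. Then the following holds for every $v$.
\begin{enumerate}
\item $U>0$ and $\varphi>0$ for $0\leq u<\tau$. Moreover, $\int_0^\tau X\,du\leq1/\uk$ and $\int_0^\tau\kappa_1X\,du\leq\pi/2$.
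\item $\eta\geq\uk K>0$ on $(0,\tau]$ and $\beta>0$ on $(0,\tau)$. The numbers $\beta'(0)$, $a$ and $b$ are positive.
\item $T_3\leq0$ and $j>0$ for $0\leq u\leq\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{pos}, $U>0$ for $u<\tau$. In particular the strip lies in $\B$. From \eqref{usys} and \eqref{frame},
\begin{equation}\label{Dphi}
D_u=M\omega_v^2+\kappa_1X\varphi+XV,\qquad \varphi_u=-\kappa_1XD .
\end{equation}
So $D$ increases from $0$ to $1$, with $D_u\geq\uk X$, and $\varphi$ decreases strictly to $0$. The angle $\vartheta=\arg(\varphi+iD)$ goes from $0$ to $\pi/2$, and $\vartheta_u\geq\kappa_1X$. This proves (1).

(2) By \eqref{frame} and \eqref{pos},
\[
M\eta'-M'\eta=V-cMX=k+2\ep c\int_u^\tau\beta M .
\]
The second expression is at least $1$ if $c\leq0$, and the third one is at least $k$ if $c\geq0$. Hence $(\eta/M)'\geq\uk/M^2=\uk\,(K/M)'$. It follows that $\eta\geq\uk K>0$ on $(0,\tau]$ and $\eta'(0)>0$.

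At a double zero of $\beta$ in $(0,\tau]$ we would have $\beta''=-2\ep\eta<0$. If $\beta'(0)=0$, we would have $\beta''(0)=0$ and $\beta'''(0)=-2\ep\eta'(0)<0$. Both contradict $\beta\geq0$. So $\beta>0$ on $(0,\tau)$, $\beta'(0)>0$ and $b>0$. Finally, $a>0$ by \eqref{ab}.

(3) We use the identities
\begin{equation}\label{three}
j_u=\beta\omega_v^2-XT_3,\qquad Vj=T_1\varphi-T_3D,\qquad \eta j+\beta T_1+T_3=0 .
\end{equation}
The first two follow from $j=z_3U_1-z_1U_3$, \eqref{usys} and \eqref{frame}. The third one says that the three vectors in \eqref{rows} have zero determinant.

At $u=0$ we have $j=\varphi>0$ and $T_1=V>0$. By the third identity, $T_3<0$ for small $u>0$. Suppose that $T_3$ has a first zero $u_1\in(0,\tau]$. The first identity gives $j(u_1)>0$, and the second one then gives $T_1(u_1)>0$. This contradicts the third one. So $T_3<0$ on $(0,\tau]$, and $j$ is increasing.
\end{proof}

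\subsection{A priori estimates}

\begin{proposition}\label{compact}
The set $\cG\cup\{p_0\}$ is a compact subset of $\Omega$.
\end{proposition}

\begin{proof}
Let $p\in\cG$. We write $\lesssim$ for inequalities up to a constant that depends only on $(h,k)$.

\emph{First step: the curve $v=0$ stays away from the axis.} Along this curve $\omega_v=0$ and $\omega_{vv}\geq0$. Differentiating the first identity of \eqref{rows} in $v$ and using \eqref{vsys}, we get
\begin{equation}\label{neck}
\kappa_2j+T_1=-\omega_{vv}/X\leq0 .
\end{equation}
By \eqref{three} and \eqref{usys}, we also have $j_u=-XT_3\geq0$ and $(T_1)_u=\kappa_1XT_3=-\kappa_1j_u$. Hence
\[
(jT_1+hj^2)_u=j_u\,(T_1+\kappa_2j)\leq0 .
\]
Let $\ell_0$ be the latitude of $\psi(\tau,0)$; it lies in $(0,\pi/2)$ by Lemma \ref{embed}. At that point $j=\cos\ell_0$ and $T_1=\sin\ell_0$. As $j\leq\cos\ell_0$ along the curve, we conclude that
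\[
jT_1\geq\sin\ell_0\cos\ell_0>0 .
\]
On the other hand, $T=V^2\nabla(z/V)$ gives
\[
\int_0^\tau\frac{XT_1}{V^2}\,du=\frac{\sin\ell_0}{k}.
\]
We use this equality twice. By \eqref{neck}, $\kappa_1=2h-\kappa_2\geq T_1/\cos\ell_0$, so Lemma \ref{signs}(1) yields $\tan\ell_0\lesssim1$. Next, since $j_u\leq\ok X$,
\[
\frac{\sin\ell_0}{k}\geq\frac{\sin\ell_0\cos\ell_0}{\ok^{\,3}}\int_0^\tau\frac{j_u}{j}\,du=\frac{\sin\ell_0\cos\ell_0}{\ok^{\,3}}\,\log\frac{\cos\ell_0}{j(0,0)} .
\]
It follows that $1/j\lesssim1$ along $v=0$.

\emph{Second step: bounds for the solution.} Along $v=0$, \eqref{three} gives $\eta j\leq-T_3\leq\ok$. So $K\lesssim\eta\lesssim1$. By Lemma \ref{signs}(1) and the Cauchy--Schwarz inequality,
\[
\ep\int_0^\tau\frac{du}{X}\leq\frac\pi2,\qquad \ep\tau^2\lesssim1 .
\]
By \eqref{rows}, $\beta=-K\varphi-Mz_3\leq\ok M$. By \eqref{pos}, $MX\leq1$ and $2\ep\int_0^\tau\beta M\leq1$. Hence $\ep\int_0^\tau\beta^2\lesssim1$, and \eqref{ab} gives
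\begin{equation}\label{small}
0<b\lesssim\ep\tau\lesssim\ep^{1/2},\qquad 0<a\lesssim(\ep\tau)^{1/2}\lesssim\ep^{1/4}.
\end{equation}
From \eqref{Ptau} we have $\ep\leq X_-\leq1+a$. Therefore $\ep\lesssim1$. Finally, \eqref{phi} and $M\leq1/X$ give
\[
\frac{\ep M}{X}\leq\varphi+2\ep\int_0^\tau\eta M\lesssim1 .
\]
Multiplying by $MX\leq1$, we obtain $\beta\lesssim M\lesssim\ep^{-1/2}$.

\emph{Third step: limits.} Take a sequence in $\cG$. After passing to a subsequence, $\ep$ converges.

If $\ep\to0$, then $a,b\to0$ by \eqref{small}. As a function of $t=\tau-u$, $M$ converges to $\sin t$ in $C^1$ on compact intervals; see \eqref{linear}. The condition $M>0$ gives $\limsup\tau\leq\pi$, and then $M'(0)=0$ gives $\tau\to\pi/2$. So the sequence converges to $p_0$.

If the limit of $\ep$ is positive, then $a,b,\tau$ are bounded, and $\eta,\beta$ are uniformly bounded on $[0,\tau]$. By \eqref{wente}, so are their derivatives. As $\eta$ goes from $0$ to $k$, $\tau$ is bounded away from zero. Thus a subsequence converges to a point of $\Omega$ with $F=0$, $b\geq0$, $\beta\geq0$ and $M\geq0$. There $\max P(\tau,\cdot)\geq0$, because $X_-\in[\ep,1+a]$. A zero of $M$ in $[0,\tau)$ would be a double zero, which is impossible. So the limit is admissible. The inequality $\varphi\geq0$ passes to the limit by \eqref{phi} and continuous dependence in \eqref{vode} and \eqref{ric}.
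\end{proof}

\subsection{The period of the rotational strips}

\begin{lemma}\label{rot}
If $p\in\cG$ is degenerate, then $\Theta(p)>\Theta_*$.
\end{lemma}

\begin{proof}
Now $\omega_v\equiv0$, so $J$ is parallel to $e_2$ and equality holds in \eqref{neck}. At the boundary, $g=\cos\ell_0$, $\ep/X^2=h+\tan\ell_0$ and $X=\sin\ell_0+a>\sin\ell_0$. By \eqref{perdeg},
\begin{equation}\label{rot1}
\Theta^{-2}<3+2h\cos^2\ell_0\cot\ell_0 .
\end{equation}
It remains to bound $\ell_0$ from below. The curve $v=0$ lies in a plane through the axis. Along it, write $r=|x|$, so that $(\varphi,D)=r(\cos\vartheta,\sin\vartheta)$ and $j=r\cos\ell$. Using polar coordinates and \eqref{Dphi}, we find
\[
\ell_u=\frac{X\cos\vartheta}{r},\qquad \vartheta_u=X\Big(\kappa_1+\frac{V\cos\vartheta}{r}\Big),\qquad T_1=\sin\vartheta\sin\ell+V\cos\vartheta\cos\ell .
\]
Since $\kappa_1=2h+T_1/j$, this gives
\[
\frac{d\ell}{d\vartheta}=\frac{\cos\vartheta}{2hr+2V\cos\vartheta+\sin\vartheta\tan\ell}\geq\frac{\cos\vartheta}{2h+2\ok\cos\vartheta+t\sin\vartheta},\qquad t=\tan\ell_0 .
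\]
Integrate over $[0,\pi/2]$, and apply Jensen's inequality for the probability measure $\cos\vartheta\,d\vartheta$. We obtain
\[
\frac1t\leq\frac1{\ell_0}\leq2h+\frac{\pi\ok}{2}+\frac t2 .
\]
The quantity $\cos^2\ell_0\cot\ell_0=1/(t(1+t^2))$ is at most $1/t-t/2$ if $t\leq1$, and at most $1/2$ if $t\geq1$. In both cases it is at most $2h+\pi\ok/2$. The lemma now follows from \eqref{rot1}.
\end{proof}

\subsection{From the necklace to a rotational strip}

\begin{theorem}\label{global}
Every number $q$ with $\Theta_0<q\leq\Theta_*$ is the period of a non-degenerate point of $\cG$.
\end{theorem}

\begin{proof}
Let $Z=F^{-1}(0)\cap\{\ep\geq0\}$, and let $\cG_0$ be the set of degenerate points of $\cG$. By Proposition \ref{local}, a neighborhood of $p_0$ in $Z$ is contained in $(\cG\setminus\cG_0)\cup\{p_0\}$. In particular, $\cG_0$ is compact.

The set $\cG\setminus\cG_0$ is open in $Z$. Indeed, $b>0$ and $\max P(\tau,\cdot)>0$ are open conditions. The inequalities for $M$, $\beta$ and $\varphi$ are strict by Lemma \ref{signs}, except at the end points where these functions vanish for all nearby points of $Z$. At those end points
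\[
M'(\tau)=-1,\qquad \beta'(0)>0,\qquad \beta'(\tau)<0,\qquad \varphi_u(\tau,v)=-\kappa_1X<0 .
\]
Note here that $\varphi$ depends on $v$ only through $X(\tau,v)$, which ranges over the compact interval $[X_-,X_+]$.

Let $\cC$ be the connected component of $p_0$ in the compact set $\cG\cup\{p_0\}$. We claim that $\cC$ meets $\cG_0$. In a compact metric space, a component is the intersection of the open and closed sets that contain it. So, if the claim fails, some open and closed subset $\cC'$ of $\cG\cup\{p_0\}$ contains $p_0$ and misses $\cG_0$. Then $\cC'$ is compact, and open in $Z$. Choose a bounded open set $O\supset\cC'$ with $\overline O\subset\Omega$ and $\overline O\cap Z=\cC'$. The Brouwer degree of $F(\ep,\cdot)$ on the $\ep$-slice of $O$ does not depend on $\ep\geq0$. It is $\pm1$ for $\ep=0$, where the only zero is the regular zero $p_0$. It is $0$ for large $\ep$. This contradiction proves the claim.

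On $\cG$ we have $g>0$, so $\Theta$ is continuous there. By Proposition \ref{local}(2), it extends continuously by $\Theta(p_0)=\Theta_0$. By Lemma \ref{rot}, $\Theta>\Theta_*$ on $\cG_0$. Hence $\Theta$ takes the value $q$ on $\cC$, at a point that is neither $p_0$ nor degenerate.
\end{proof}

\section{Free boundary CMC annuli}\label{sec:proofs}

\subsection{Proof of Theorem \ref{main1}}
Take $\ep_0\in(0,1)$ as in Proposition \ref{local}, and put $\delta=\ep_0\log(1/\ep_0)/(2\pi)$. The same $\delta$ serves for all $(h,k)$ in a given compact set. Each irreducible $q=m/n\in(\Theta_0,\Theta_0+\delta]$ equals $\Theta(\ep)$ for some $\ep\in(0,\ep_0]$. Proposition \ref{annulus} then provides an annulus $\A_q$ with properties (1), (2) and (3). If $m=1$, then $q\leq1/2$, and $\A_q$ is embedded by Proposition \ref{local}(3) and Lemma \ref{embed}. For $k\leq0$ we take $\Theta_1=\Theta_0+\delta$.

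For $k>0$ we take $\Theta_1=\max\{\Theta_0+\delta,\Theta_*\}$. Each remaining $q$ is the period of a non-degenerate point of $\cG$, by Theorem \ref{global}. Lemma \ref{signs} shows that Proposition \ref{annulus} and Lemma \ref{embed} apply to this point. \qed

\subsection{Proof of Theorem \ref{main2}}
Item (1) is \eqref{range} for $n=2$. Its hypothesis holds for small $R$, since $(h,k)\to(0,1)$ as $R\to0$.

For item (2) we may assume $n\geq3$. Under the stated conditions there is a radius $R_n$, less than $\pi/2$ in $\Sp^3$, for which $h=\cot(\pi/n)$. For $R$ slightly greater than $R_n$, the number $\Theta_0$ is slightly less than $1/n$, while the length of $\cJ$ stays bounded away from zero. So $1/n\in\cJ$.

For item (3), note that $\cot(\pi/n)<n/\pi$ and $3+\pi\ok h+4h^2\leq(2h+2\ok)^2$. Hence every integer $n\in[2h+2\ok,\pi h]$ satisfies \eqref{range}, which gives the count.

Finally, let $\ok=1$. Then \eqref{range} holds with $n=2$ for $0<h\leq0.24$, and with $n=3$ for $1/\sqrt3<h\leq0.89$. If $h>1$, choose $n\geq4$ with $\cot(\pi/n)<h\leq\cot(\pi/(n+1))$. For $n=4$ we have $h<1.4$, and so $3+\pi h+4h^2<16$. For $n\geq5$ we have $h<(n+1)/\pi$, and so
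\[
3+\pi h+4h^2<n+4+\frac{4(n+1)^2}{\pi^2}<n^2 .
\]
Thus \eqref{range} holds in every case. \qed

\end{document}
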